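# A short proof of the Tian–Wang structure theorems for almost Einstein manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of both structure theorems of Tian and Wang for limits of almost Einstein manifolds. We first pass to a static limit of the Ricci flows, and then identify it with the limit of the initial metrics by comparing the volumes of two balls. In the Kähler case, the arithmetic–geometric mean inequality and the coarea formula replace the slicing theory of Cheeger, Colding and Tian. This also shows that the additional $L^1$ hypothesis on the Ricci tensor in the Kähler theorem is unnecessary.

## 1. The theorem

Manifolds are connected and have dimension $m\ge3$. We write $v_m$ for the volume of the Euclidean unit ball. Following [TW], a sequence of closed pointed Riemannian manifolds $(X_i,x_i,g_i)$ is *almost Einstein* if:

- $\mathrm{Ric}(g_i)\ge -g_i$ and $|B(x_i,1)|\ge\kappa>0$;
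- for some constants $\lambda_i\in[-1,1]$, the flow
$$\partial_tg=-\mathrm{Ric}+\lambda_i g,\qquad g(0)=g_i \tag{1}$$
has a solution $g_i(t)$ on $[0,1]$;
- $E_i:=\int_0^1\int_{X_i}|R-m\lambda_i|\,d\mu\,dt\to0$.

**Theorem.** *Let $(X,\bar x)$ be a pointed Gromov–Hausdorff limit of an almost Einstein sequence with $\lambda_i\to\lambda$. Let $\mathcal R$ be the set of points all of whose tangent cones are $\mathbb R^m$, and let $\mathcal S=X\setminus\mathcal R$. Put $k=m-4$ if the $g_i$ are Kähler, and $k=m-2$ otherwise.*

1. *$\mathcal R$ is open and is a smooth Riemannian manifold with $\mathrm{Ric}=\lambda g$. It is Kähler if the $g_i$ are.*
2. *$\mathcal R$ is convex: it contains every minimizing geodesic between two of its points.*
3. *There is $\bar\epsilon(m)>0$ such that the unit ball of each tangent cone at each point of $\mathcal S$ has Gromov–Hausdorff distance greater than $\bar\epsilon$ from the Euclidean unit ball.*
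4. *$\dim_{\mathcal H}\mathcal S\le k$.*
5. *$\int_{\mathcal R\cap B(\bar x,\rho)}|\mathrm{Rm}|^p\,d\mu\le C(m,\kappa,p,\rho)$ for $0<p<(m-k)/2$ and $\rho\ge1$.*

This contains Theorems 1 and 2 of [TW]. Those statements print the Einstein equation as $\mathrm{Ric}+\lambda g=0$. The sign above is the one that matches (1), and the one proved in [TW, Proposition 5.2].

### Previous proofs

The proof in [TW] has three substantial parts.

*Pseudolocality under a lower Ricci bound.* Tian and Wang reopen Perelman's proof and analyse limits of log-Sobolev minimizers. Cavalletti and Mondino [CM] later proved an almost Euclidean isoperimetric inequality by $L^1$ optimal transport, so that Perelman's theorem applies directly. B. Wang [Wa] gave another route through local entropy.

*Distance distortion.* Tian and Wang use parabolic Moser iteration and quantitative covering arguments. Later distortion estimates, in terms of a small bound on $t|\mathrm{Rm}|$, appear in [HKRX, Lemma 1.11], which builds on work of Chen–Rong–Xu and others. See also [Wa, §5].

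*Codimension four in the Kähler case.* Tian and Wang adapt the slicing and Chern–Simons argument of [CCT, Ch]. For this they also assume
$$F_i:=\int_{X_i}|\mathrm{Ric}(g_i)-\lambda_ig_i|\,d\mu\to0 .$$

The shortest proof that I can assemble from the literature inserts these later results into [TW] and leaves the third part unchanged.

### What is new

All three parts are replaced by short arguments, given in full.

- **Isoperimetry (§3).** We obtain the needed case of the Cavalletti–Mondino inequality from one Neumann problem. The method is Brendle's [Br], following Cabré. We simply stop his argument at a finite radius.
- **Distances (§4).** The principle that an expanding, volume-preserving map is an isometry comes from [TW]. We apply it after taking the limit of the flows, where it reduces to one inequality about two disjoint balls. We need no Moser iteration, no covering argument, and no smallness of $t|\mathrm{Rm}|$.
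- **The Kähler case (§5).** As in [CCT, Ch], we detect a cone angle by holonomy. We rule it out by a different mechanism: it would force the symplectic area of a transverse surface to change at a definite rate. Arbitrary Lipschitz slices suffice, so no harmonic approximations or Hessian estimates are used. The hypothesis $F_i\to0$ is not needed, which to my knowledge is new.

The deep results quoted in §2 are all used in [TW] as well, and none concerns the almost Einstein condition. We do not recover the explicit rates of [TW, §4], which are not part of the structure theorems.

## 2. Standard tools

For a solution of (1), write $d_t$, $B_t$, $\mu_t$ for distance, balls and volume at time $t$. Dropping the index $i$, the function $H=R-m\lambda$ satisfies
$$\partial_tH=\tfrac12\Delta H+|\mathrm{Ric}-\lambda g|^2+\lambda H. \tag{2}$$
Also $\partial_td\mu_t=-\frac12H\,d\mu_t$, so
$$\int_0^1\!\!\int|\partial_t\,d\mu_t|\,dt\le E. \tag{3}$$

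The substitution $\tilde g=e^{-\lambda t}g(t)$, $\tilde t=\frac12\int_0^te^{-\lambda s}ds$ turns (1) into the usual Ricci flow. Two results of [Pe] then read as follows, for solutions of (1) on closed manifolds.

**(P) Pseudolocality** [Pe, Theorem 10.1 and Corollary 10.2]. There are $\theta,\epsilon\in(0,1)$ and $A<\infty$, depending only on $m$, with the following property. Suppose that at time $0$ we have $R\ge-1$ on $B_0(x,1)$, and every smooth compact domain $\Omega\subset B_0(x,1)$ satisfies
$$|\partial\Omega|\ge\theta\, m\,v_m^{1/m}|\Omega|^{1-1/m}. \tag{4}$$
Then, for $0<t\le\epsilon$,
$$|\mathrm{Rm}_{g(t)}|\le A/t\ \text{ on }B_t(x,\sqrt t),\qquad \mu_t(B_t(x,\sqrt t))\ge t^{m/2}/A. \tag{5}$$

**(D) The Hamilton–Perelman distance estimate** [Pe, Lemma 8.3(b)]. If (5) holds at $x$ and $x'$ for $0<t\le\epsilon$, then $\partial_td_t(x,x')\ge\frac\lambda2d_t(x,x')-C(m)/\sqrt t$. If also $d_0(x,x')\le2$, integration gives
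$$d_0(x,x')\le d_t(x,x')+C(m)\sqrt t .$$

We also use Shi's derivative estimates, the Cheeger–Gromov–Taylor injectivity radius bound, and the usual smooth compactness arguments [Ha; Pet, Chapter 11].

The next facts concern arbitrary noncollapsed limits of manifolds with $\mathrm{Ric}\ge-(m-1)g$. Volume on a limit means $\mathcal H^m$.

**(CC) Cheeger–Colding theory** [Co, CC]. Volumes of balls are continuous under Gromov–Hausdorff convergence. Tangent cones are metric cones. For each $\delta>0$ there is $\bar\epsilon(m,\delta)>0$ such that, if the unit ball of a tangent cone is $\bar\epsilon$-close to the Euclidean one, its volume exceeds $(1-\delta)v_m$.

A tangent cone that splits off $\mathbb R^{m-1}$ is $\mathbb R^m$. In a tangent cone $\mathbb R^j\times C(Z)$ with $j\le m-2$, the link $Z$ is a compact length space of diameter at most $\pi$. The points at which no tangent cone splits off $\mathbb R^{j+1}$ form a set of Hausdorff dimension at most $j$.

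**(G) Geodesics** [CoN, Corollary 1.4]. Any two points are joined by a *limit geodesic*, meaning a limit of minimizing geodesics of the approximating manifolds. The regular points form a relatively closed subset of its interior.

**(Q) Quantitative stratification** [ChN, Theorem 1.10]. For $\eta>0$ and $0<r<1$, let $\mathcal S^k_{\eta,r}$ be the set of $y$ such that, for every $s\in[r,1]$, the ball $B(y,s)$ has Gromov–Hausdorff distance at least $\eta s$ from the $s$-ball about the vertex of every cone $\mathbb R^{k+1}\times C(Z)$. If $|B(\bar x,1)|\ge\kappa$, then
$$|\mathcal S^k_{\eta,r}\cap B(\bar x,\rho)|\le C(m,\kappa,\rho,\eta)\,r^{m-k-\eta}.$$

**Rescaling.** For $s\le1$, replacing $g_i(t)$ by $s^{-2}g_i(s^2t)$ replaces $\lambda_i$ by $s^2\lambda_i$, and $E_i$ by at most $s^{-m}E_i$. So if $(X,\bar x)$ is an almost Einstein limit and $y\in B(\bar x,\rho)$, then $(s^{-1}X,y)$ is one too. By Bishop–Gromov, its noncollapsing constant depends only on $m,\kappa,\rho$.

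By a diagonal argument, the almost Einstein limits with given $m,\kappa$ form a sequentially compact class. In particular, their tangent cones are almost Einstein limits. The same statements hold within the class of limits of Kähler sequences.

## 3. The isoperimetric inequality

**Lemma 1.** *There is $L=L(m)\ge m$ with the following property. If a closed manifold satisfies $\mathrm{Ric}\ge-L^{-4}g$ and $|B(y,L)|\ge(1-L^{-1})v_mL^m$, then (4) holds for every smooth compact domain $\Omega\subset B(y,2)$.*

*Proof.* Since $v\mapsto v^{1-1/m}$ is subadditive, we may assume that $\Omega$ is connected. Solve
$$\Delta u=a:=|\partial\Omega|/|\Omega|\ \text{ in }\Omega,\qquad\partial_\nu u=1\ \text{ on }\partial\Omega .$$
Put $T=L+2$ and $\Phi_s(x)=\exp_x(s\nabla u(x))$.

Fix $q\in B(y,L)$. Since $d(\cdot,q)<T$ on $\Omega$ and $\partial_\nu u=1$, the function $u+d(\cdot,q)^2/(2T)$ attains its minimum over $\Omega$ at an interior point $x$. Let $\gamma:[0,T]\to X$ be a minimizing geodesic from $x$ to $q$, so that $|\gamma'|<1$. It minimizes
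$$u(\sigma(0))+\tfrac12\int_0^T|\sigma'|^2$$
among paths $\sigma$ from $\Omega$ to $q$. The first variation gives $\gamma'(0)=\nabla u(x)$, and hence $q=\Phi_T(x)$.

The second variation is nonnegative. Therefore no nonzero Jacobi field $Y$ with $Y'(0)=\nabla^2u(Y(0))$ vanishes in $(0,T)$: extended by zero, it would minimize the index form and have a corner. Thus $W(s)=D\Phi_s(x)$ is invertible for $s<T$.

In a parallel frame, $Q=W'W^{-1}$ is symmetric and satisfies $\operatorname{tr}Q'+\operatorname{tr}Q^2=-\mathrm{Ric}(\gamma',\gamma')$. So $j=(\det W)^{1/m}$ satisfies
$$\frac{j''}{j}=\frac{\operatorname{tr}Q'}m+\Big(\frac{\operatorname{tr}Q}m\Big)^2\le L^{-4},\qquad j(0)=1,\quad j'(0)=\frac am .$$
It follows that $j(T)\le\cosh(T/L^2)(1+aT/m)$.

Every $q\in B(y,L)$ therefore has a preimage under $\Phi_T$ at which this Jacobian bound holds. By the area formula,
$$|B(y,L)|^{1/m}\le\cosh(T/L^2)\,(1+aT/m)\,|\Omega|^{1/m}.$$
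Rearranging,
$$\frac{|\partial\Omega|}{m|\Omega|^{1-1/m}}\ge\frac{(1-L^{-1})^{1/m}L}{T\cosh(T/L^2)}\,v_m^{1/m}-\frac{|\Omega|^{1/m}}T .$$
Bishop's inequality gives $|\Omega|\le C(m)$. So the right side exceeds $\theta v_m^{1/m}$ once $L$ is large. ∎

## 4. Regularity

Let $X$ be as in the Theorem, and let $V\subset X$ be an open set that is a smooth Riemannian manifold $(V,g)$. Call smooth embeddings $\phi_i:V\to X_i$ *good* if, for some $\tau>0$:

- **(a)** $\phi_i^*g_i(t)\to g$ smoothly on compact subsets of $V\times(0,\tau]$.
- **(b)** $\phi_i$ converges locally uniformly to the inclusion $V\subset X$. Moreover, if $p_i\in X_i$ converges to $p\in V$, then $p_i\in\phi_i(V)$ for large $i$, and $\phi_i^{-1}(p_i)\to p$.

Convergence of points always refers to the initial metrics. We pass to subsequences freely, since this does not change $X$. Put $\delta=1/L$.

**Proposition 2.** *Suppose that $y\in X$, $0<r\le\delta$ and $|B(y,r)|>(1-\delta)v_mr^m$. Then a neighbourhood of $y$ is a smooth Riemannian manifold with $\mathrm{Ric}=\lambda g$ and $|\mathrm{Rm}|\le C(m)r^{-2}$, and it admits good embeddings.*

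*Proof.* Rescale so that $r$ becomes $L$, and choose $y_i\to y$. Then $\mathrm{Ric}(g_i)\ge-L^{-4}g_i$. By volume convergence, Lemma 1 applies at $y_i$ for large $i$. By (P), the bounds (5) hold at every point of $U_i=\overline{B_0(y_i,1)}$. By (D),
$$d_0\le d_t+C\sqrt t\quad\text{on }U_i\times U_i,\qquad 0<t\le\epsilon. \tag{6}$$
In this proof, $C$ and $c$ depend only on $m$, and $o(1)$ tends to zero as $i\to\infty$, uniformly in the points involved.

**Step 1: the limit flow is static.** Fix $\tau=\tau(m)\le\epsilon$ such that $C\sqrt\tau\le\frac12$ in (6). A path from $y_i$ that leaves $U_i$ meets the sphere $\{d_0(y_i,\cdot)=1\}$. Hence $B_\tau(y_i,\frac12)\subset U_i$.

By (5), the injectivity radius of $g_i(\tau)$ is bounded below on $U_i$. For a small $c>0$, take normal coordinates
$$\phi_i:N=B_{\mathbb R^m}(0,10c)\to B_\tau(y_i,10c).$$
We have $|\mathrm{Rm}|\le A/t$ on $U_i\times(0,\tau]$. By Shi's estimates and Arzelà–Ascoli, $\phi_i^*g_i(t)$ subconverges smoothly on compact subsets of $N\times(0,\tau]$.

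Since $E_i\to0$, the limit has $H\equiv0$. By (2), it has $\mathrm{Ric}=\lambda g$. So the limit is a single Einstein metric $g$, independent of $t$, with $|\mathrm{Rm}|\le A/\tau$.

Minimizing $g_i(\tau)$-geodesics between points of $B_\tau(y_i,4c)$ stay in $B_\tau(y_i,8c)$. Measuring them with $g_i(t)$ gives $d_t\le d_\tau+o(1)$ for each fixed $t\in(0,\tau]$. Since $t$ can be taken arbitrarily small in (6),
$$d_0(x,x')\le d_\tau(x,x')+o(1)\qquad\text{for }x,x'\in B_\tau(y_i,4c). \tag{7}$$

**Step 2: two balls.** Fix $\eta\in(0,\frac12)$, and then fix $s\in(0,c)$ sufficiently small in terms of $\eta$ and $m$. We claim that, for large $i$ and all $x,x'\in B_\tau(y_i,3c)$,
$$d_\tau(x,x')=s\quad\Longrightarrow\quad d_0(x,x')\ge(1-2\eta)s. \tag{8}$$

The balls $B_\tau(x,(1-\eta)s)$ and $B_\tau(x',\eta s)$ are disjoint. If (8) fails, then by (7) both lie in $B_0(x,(1-\eta)s+o(1))$. By (3), the $\mu_\tau$-volume and the $\mu_0$-volume of their union differ by at most $E_i$.

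Bound the first volume from below using the bounded geometry of $g_i(\tau)$. Bound the second from above by Bishop's inequality. After dividing by $v_ms^m$, we get
$$(1-Cs^2)\big((1-\eta)^m+\eta^m\big)\le(1+Cs^2)(1-\eta)^m+o(1).$$
Hence $\eta^m\le2Cs^2+o(1)$, which is false for small $s$ and large $i$. This proves (8).

**Step 3: the two limits agree.** Let $x\in B_\tau(y_i,c)$, let $x'\in X_i$ be arbitrary, and put $\ell=\min\{d_\tau(x,x'),2c\}$.

Walk along a minimizing $g_i(0)$-geodesic from $x$ to $x'$. Mark $x$, and make a new mark whenever the $d_\tau$-distance from the previous mark first reaches $s$. There are at least $\lfloor\ell/s\rfloor$ new marks, and the first $\lfloor\ell/s\rfloor$ lie in $B_\tau(y_i,3c)$. So (8) gives $d_0(x,x')\ge(1-2\eta)(\ell-s)$ for large $i$. Since $\eta$ and $s$ can be arbitrarily small,
$$d_0(x,x')\ge\min\{d_\tau(x,x'),2c\}-o(1). \tag{9}$$

Let $V=B_{\mathbb R^m}(0,c)$. By (7) and (9), the maps $\phi_i|_V$ subconverge uniformly to an isometric embedding $\iota:(V,d_g)\to B(y,c)$.

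Suppose $p_i\to p\in B(y,c)$. By (9) with $x=y_i$, for large $i$ we have $p_i=\phi_i(q_i)$ with $q_i$ in a compact subset of $V$. Every limit point $q$ of the $q_i$ satisfies $\iota(q)=p$. Hence $\iota$ is onto $B(y,c)$, and (b) holds. Property (a) was proved in Step 1. Scaling back finishes the proof. ∎

### Proof of parts 1–3 of the Theorem

By volume convergence, Proposition 2 applies at every regular point. So $\mathcal R$ is open, smooth and Einstein. The local smooth structures agree because isometries are smooth.

By (CC), Proposition 2 also applies at any point having a tangent cone whose unit ball is $\bar\epsilon(m,\delta)$-close to the Euclidean one. Such a point is therefore regular. This is part 3.

Cover $\mathcal R$ by countably many sets with good embeddings, and take a diagonal subsequence. By (b), the transition maps $\psi_i^{-1}\circ\phi_i$ are eventually defined on each compact subset of an overlap, and they converge to the identity. For a fixed small $t$, they are isometries between smoothly convergent metrics, so they converge smoothly. The usual gluing in the Cheeger–Gromov compactness theorem [Pet, Chapter 11] then gives good embeddings on **every relatively compact open subset of $\mathcal R$**.

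In the Kähler case, $g_i(t)$ remains Kähler for the initial complex structure $J_i$. The tensors $\phi_i^*J_i$ are orthogonal and parallel, so they subconverge smoothly. Their limits agree on overlaps and define a parallel orthogonal complex structure $J$ on $\mathcal R$. This completes part 1.

Since $\mathcal R$ is open, (G) shows that a limit geodesic with regular endpoints lies in $\mathcal R$. Now let $\gamma$ be any minimizing geodesic with regular endpoints. Keep a short initial segment of $\gamma$ lying in $\mathcal R$, and replace the rest by a limit geodesic. The result is a minimizing geodesic contained in $\mathcal R$. It equals $\gamma$, because geodesics cannot branch at a smooth point. This is part 2. ∎

## 5. Kähler limits have no cone angles

Consider a Kähler solution of (1) on a closed manifold $M$ of dimension $m=2n$. Its Kähler forms $\omega_t$ and Ricci forms $\mathrm{ric}_t$ satisfy
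$$\partial_t\omega_t=-\mathrm{ric}_t+\lambda\omega_t. \tag{10}$$
We first show that if the volume forms barely move, then neither do the Kähler forms.

**Lemma 3.** *Let $0<a<b\le1$, and let $\hat g=\frac13(g(0)+g(a)+g(b))$, with volume measure $\hat\mu$. For every Borel set $B$ and every $\eta>0$,*
$$\hat\mu(B)\le\mu_0(B)+E,\qquad\int_B|\omega_a-\omega_b|_{\hat g}\,d\hat\mu\le\eta\,\hat\mu(B)+C(n,\eta)E .$$

*Proof.* At each point, represent $g(0),g(a),g(b)$ by Hermitian matrices in a $\hat g$-unitary frame. Let $D$ be the smallest of their determinants, so that
$$D\,d\hat\mu=\min\{d\mu_0,d\mu_a,d\mu_b\}.$$
The three matrices sum to $3I$, so their $3n$ eigenvalues have mean $1$. By the arithmetic–geometric mean inequality, $D\le1$, with equality only if all three matrices equal $I$. Triples of nonnegative Hermitian matrices with sum $3I$ form a compact set. Hence
$$|\omega_a-\omega_b|_{\hat g}\le\eta+C(n,\eta)(1-D). \tag{11}$$

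By (10),
$$[\omega_t]=[\omega_0]+\Big(\int_0^te^{\lambda s}ds\Big)\big(\lambda[\omega_0]-2\pi c_1(M)\big).$$
These classes move continuously along a line. So the Kähler class of $\hat g$ equals $[\omega_{t_*}]$ for some $t_*\in[0,b]$, and therefore $\hat\mu(M)=\mu_{t_*}(M)$. By (3),
$$\int_M(1-D)\,d\hat\mu=\int_M\big(d\mu_{t_*}-\min\{d\mu_0,d\mu_a,d\mu_b\}\big)\le E .$$
The first assertion now follows from $D\,d\hat\mu\le d\mu_0$, and the second from (11). ∎

Recall that $\mathrm{ric}_t$ is the curvature form of the anticanonical bundle. Thus, if $\Sigma\subset M$ is a compact oriented surface bounded by one loop, the $g(t)$-holonomy around that loop satisfies
$$\det\nolimits_{\mathbb C}\mathrm{Hol}_t(\partial\Sigma)=\exp\Big(\pm\sqrt{-1}\int_\Sigma\mathrm{ric}_t\Big). \tag{12}$$

**Proposition 4.** *Let $C_\beta$ be the flat two-dimensional cone of angle $2\pi\beta$, where $0<\beta<1$. Then $Y=\mathbb R^{m-2}\times C_\beta$ is not the limit of an almost Einstein sequence of Kähler manifolds.*

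*Proof.* Suppose that it is. Its regular set is flat, so part 1 gives $\lambda_i\to0$.

Let $z:Y\to\mathbb R^{m-2}$ be the projection, let $r$ be the distance from the vertex $o$, and put $P=(z,r)$. The compact set $K=\{|z|\le\frac12,\ r=1\}$ lies in the regular set, and $P$ is a submersion near it. It is the union of the circles $\Gamma_w=P^{-1}(w,1)$ with $|w|\le\frac12$.

The holonomy around $\Gamma_w$ rotates a $2$-plane by $\pm2\pi\beta$ and fixes its orthogonal complement. It commutes with $J$, so this plane is a complex line. Hence
$$\det\nolimits_{\mathbb C}\mathrm{Hol}(\Gamma_w)=e^{\pm2\pi\sqrt{-1}\beta}\ne1. \tag{13}$$

Take good embeddings $\phi_i$ on a neighbourhood $V\subset B(o,2)$ of $K$, with time parameter $\tau$. Put $a=\tau/2$ and $b=\tau$, and define $\hat g_i$ as in Lemma 3. Choose $o_i\to o$, and let $G_i=B_0(o_i,3)$.

**Step 1: filling the circles.** Extend the components of $P$ as Lipschitz functions to a metric space realizing the convergence. Restrict them to $G_i$ and smooth them. This gives maps $P_i':G_i\to\mathbb R^{m-1}$ that converge uniformly to $P$ and have uniformly bounded $g_i(0)$-gradients.

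Choose a cutoff $\chi\in C_c^\infty(V)$ equal to $1$ near $K$, and set
$$P_i=(z_i,r_i)=(1-\chi\circ\phi_i^{-1})\,P_i'+(\chi P)\circ\phi_i^{-1}.$$
These maps still converge uniformly to $P$, and $P_i\circ\phi_i=P$ near $K$. Their $\hat g_i$-gradients are uniformly bounded, by (a) and because $3\hat g_i$ dominates both $g_i(0)$ and $g_i(b)$.

Points of $G_i$ with $|z_i|\le\frac12$ and $r_i=1$ can accumulate only on $K$. So (b) gives $P_i^{-1}(w,1)=\phi_i(\Gamma_w)$ for all $|w|\le\frac12$, once $i$ is large. For such a $w$ that is a regular value of $z_i$, the set
$$\Sigma_{i,w}=\{z_i=w,\ r_i\le1\}\subset B_0(o_i,2)$$
is therefore a compact surface with boundary $\phi_i(\Gamma_w)$. It is oriented, because $X_i$ is oriented and $dz_i$ trivializes its normal bundle.

**Step 2: their areas barely change.** By (10),
$$\alpha_i:=e^{-\lambda_ia}\omega_a-e^{-\lambda_ib}\omega_b=\int_a^be^{-\lambda_it}\,\mathrm{ric}_t\,dt .$$
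The volumes $\mu_0(G_i)$ are bounded, and $|\omega_a|_{\hat g_i},|\omega_b|_{\hat g_i}\le C$. Since $\lambda_i\to0$ and $E_i\to0$, Lemma 3 gives $\int_{G_i}|\alpha_i|_{\hat g_i}\,d\hat\mu_i\to0$. By Sard's theorem and the coarea formula for $\hat g_i$,
$$\int_{|w|\le1/2}\Big|\int_{\Sigma_{i,w}}\alpha_i\Big|\,dw\le C\int_{G_i}|\alpha_i|_{\hat g_i}\,d\hat\mu_i\to0 .$$
So we can choose surfaces $\Sigma_i=\Sigma_{i,w_i}$ with $\int_{\Sigma_i}\alpha_i\to0$. The mean value theorem then gives times $t_i\in[a,b]$ with $\int_{\Sigma_i}\mathrm{ric}_{t_i}\to0$.

By (12), the determinant of the $g_i(t_i)$-holonomy around $\phi_i(\Gamma_{w_i})$ tends to $1$. But $\phi_i^*g_i(t_i)\to g$ and $\phi_i^*J_i\to J$ smoothly near $K$. This contradicts (13). ∎

## 6. The singular set and the curvature integral

**Lemma 5.** *With $k$ as in the Theorem, an almost Einstein limit of the form $\mathbb R^{k+1}\times C(Z)$ is $\mathbb R^m$.*

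*Proof.* A cone is its own tangent cone at the vertex. So the case $k=m-2$ is contained in (CC).

In the Kähler case, we use the fact that tangent cones of $\mathbb R^j\times C(Z)$ at points off the axis $\mathbb R^j\times\{\text{vertex}\}$ split off $\mathbb R^{j+1}$.

First take $j=m-2$. All points off the axis are regular, so $Z$ is a circle of length at most $2\pi$. By Proposition 4, its length is $2\pi$, and the cone is $\mathbb R^m$.

Now take $j=m-3$. By the case just proved, all points off the axis are regular. By part 1, the cone is smooth, Kähler and Einstein there. It is Ricci-flat, since it has a flat factor. Thus $Z$ is a closed connected orientable surface of curvature $1$. So $Z$ is the unit sphere, and the cone is $\mathbb R^m$. ∎

### Proof of parts 4 and 5 of the Theorem

By Lemma 5, no tangent cone at a singular point splits off $\mathbb R^{k+1}$. So (CC) gives part 4.

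For part 5 we argue as in [ChN]. We claim that there is $\eta_0(m,\kappa,\rho)>0$ with the following property. If $y\in B(\bar x,\rho)$, $s\le1$, and $B(y,s)$ is $\eta_0s$-close to the $s$-ball about the vertex of a cone $\mathbb R^{k+1}\times C(Z)$, then
$$|B(y,\delta s)|>(1-\delta)v_m(\delta s)^m. \tag{14}$$

Otherwise, take counterexamples with $\eta_0\to0$ and rescale them by $s^{-1}$. They subconverge to an almost Einstein limit whose unit ball is the unit ball of such a cone. That cone is a tangent cone of the limit, so it is $\mathbb R^m$ by Lemma 5. Volume convergence then gives (14) far along the sequence, a contradiction.

Fix $0<\eta<\min\{\eta_0,\ m-k-2p\}$. If $y\in B(\bar x,\rho)\setminus\mathcal S^k_{\eta,r}$, then (14) holds for some $s\in[r,1]$. Proposition 2 gives $|\mathrm{Rm}|(y)\le C_0r^{-2}$, with $C_0=C_0(m)$. By (Q),
$$\big|\{y\in\mathcal R\cap B(\bar x,\rho):|\mathrm{Rm}|(y)>C_0r^{-2}\}\big|\le Cr^{m-k-\eta}.$$
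Summing over $r=2^{-j}$ yields
$$\int_{\mathcal R\cap B(\bar x,\rho)}|\mathrm{Rm}|^p\,d\mu\le C+C\sum_{j\ge1}2^{-j(m-k-\eta-2p)}\le C(m,\kappa,p,\rho).$$
This completes the proof of the Theorem. ∎

**Remark.** The discarded hypothesis $F_i\to0$ does not follow from the others. On $(\mathbb R/2\pi\mathbb Z)^2$, take $\lambda_i=0$ and the initial metrics $u\,(dx^2+dy^2)$ with $u=1+i^{-2}\sin(ix)$. Their Gauss curvature is $K=\frac12\sin(ix)+o(1)$, so $F_i\not\to0$. The flow exists for all time, preserves area, and satisfies
$$\frac d{dt}\int(\partial_x\log u)^2\,dx\,dy=-4\int K^2\,d\mu .$$
Hence $E_i=O(1/i)$. Products with flat tori give examples in every complex dimension.

## References

- [Br] S. Brendle, *Sobolev inequalities in manifolds with nonnegative curvature*, Comm. Pure Appl. Math. 76 (2023); arXiv:2009.13717.
- [CM] F. Cavalletti and A. Mondino, *Almost Euclidean isoperimetric inequalities in spaces satisfying local Ricci curvature lower bounds*, Int. Math. Res. Not. (2020); arXiv:1703.02119.
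- [Ch] J. Cheeger, *Integral bounds on curvature, elliptic estimates and rectifiability of singular sets*, Geom. Funct. Anal. 13 (2003).
- [CC] J. Cheeger and T. H. Colding, *On the structure of spaces with Ricci curvature bounded below. I*, J. Differential Geom. 46 (1997).
- [CCT] J. Cheeger, T. H. Colding and G. Tian, *On the singularities of spaces with bounded Ricci curvature*, Geom. Funct. Anal. 12 (2002).
- [ChN] J. Cheeger and A. Naber, *Lower bounds on Ricci curvature and quantitative behavior of singular sets*, Invent. Math. 191 (2013); arXiv:1103.1819.
- [Co] T. H. Colding, *Ricci curvature and volume convergence*, Ann. of Math. 145 (1997).
- [CoN] T. H. Colding and A. Naber, *Sharp Hölder continuity of tangent cones for spaces with a lower Ricci curvature bound and applications*, Ann. of Math. 176 (2012); arXiv:1102.5003.
- [Ha] R. S. Hamilton, *A compactness property for solutions of the Ricci flow*, Amer. J. Math. 117 (1995).
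- [HKRX] H. Huang, L. Kong, X. Rong and S. Xu, *Collapsed manifolds with Ricci bounded covering geometry*, arXiv:1808.03774.
- [Pe] G. Perelman, *The entropy formula for the Ricci flow and its geometric applications*, arXiv:math/0211159.
- [Pet] P. Petersen, *Riemannian Geometry*, 3rd ed., Springer, 2016.
- [TW] G. Tian and B. Wang, *On the structure of almost Einstein manifolds*, J. Amer. Math. Soc. 28 (2015); arXiv:1202.2912.
- [Wa] B. Wang, *The local entropy along Ricci flow, Part B: the pseudo-locality theorems*, arXiv:2010.09981.

Theorem numbers refer to the arXiv versions where these are listed.
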